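\documentclass[11pt,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sn}{\mathsf{sn}}
\newcommand{\snk}{\mathsf{sn}_{\kappa}}
\newcommand{\csk}{\mathsf{cs}_{\kappa}}
\newcommand{\ctk}{\mathsf{ct}_{\kappa}}
\newcommand{\mdk}{\mathsf{md}_{\kappa}}
\newcommand{\Alex}{\operatorname{Alex}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\PR}{\mathbf{Pr}}
\newcommand{\UPR}{\overline{\mathbf{Pr}}}
\newcommand{\geod}[1]{[\,#1\,]}
\newcommand{\geodii}[1]{\,]#1[\,}
\newcommand{\geodic}[1]{\,]#1\,]}
\newcommand{\ang}[3]{\measuredangle\left[{#1}\,_{#3}^{#2}\right]}
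\newcommand{\tang}[3]{\tilde\measuredangle_{\kappa}\left({#1}\,_{#3}^{#2}\right)}

\begin{document}

\title{Globalization with positive visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The completion of a local Alexandrov space is shown to have the same lower curvature bound as soon as a pointwise upper density of visibility is positive. In particular, weak $\mathfrak p_\lambda$-convexity suffices for every $\lambda>0$. Weak convexity does not suffice, even if the completion is known to be an Alexandrov space. This answers two questions of N.~Li.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A complete length space belongs to $\Alex(\kappa)$ if every quadruple $(p;x_1,x_2,x_3)$ satisfies
\begin{align}
\tang p{x_1}{x_2}+\tang p{x_2}{x_3}+\tang p{x_3}{x_1}\le2\pi
\label{quad}
\end{align}
whenever the three comparison angles are defined. A length space $\U$, possibly incomplete, belongs to $\Alex_{loc}(\kappa)$ if each of its points has a neighborhood in which (\ref{quad}) holds. This is the local condition of \cite{Pet16}. It agrees with the hinge condition of \cite{Li15} when nearby points can be joined by geodesics. The globalization problem asks when the metric completion $\bar\U$ lies in $\Alex(\kappa)$.

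The answer is positive if $\U$ is complete, by Burago, Gromov and Perelman \cite{BGP}, and if $\U$ is geodesic, by Petrunin \cite{Pet16}. The a.e.-convex case is attributed in \cite{Li15} to Grove and Wilking \cite{GW14}. Li \cite{Li15} weakened these convexity assumptions as follows. Say that $x$ is \emph{visible} from $p$ if the two points are joined by a geodesic contained in $\U$. For a geodesic $\geod{qs}\subset\bar\U$, put
$$\PR(p\prec\geod{qs})=\frac{\mathcal H^1\{x\in\geod{qs}: x\text{ is visible from }p\}}{|qs|}.$$
We use the upper semicontinuous envelope
$$\UPR(p;q,s)=\lim_{\epsilon\to0^+}\sup\big\{\PR(p_1\prec\geod{q_1s_1}):\ |pp_1|,\,|qq_1|,\,|ss_1|<\epsilon\big\},$$
defined on $\bar\U^3$ with $\sup\varnothing=0$. Two of the notions in \cite{Li15} then read:
\begin{itemize}
\item Weakly $\mathfrak p_\lambda$-convex -- $\UPR(p;q,s)\ge\lambda$ for all $p,q,s$.
\item Weakly convex -- the mutually visible pairs are dense in $\U\times\U$.
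\end{itemize}
For $\U\in\Alex_{loc}(\kappa)$, Li proved that $\bar\U\in\Alex(\kappa)$ if $\U$ is weakly $\mathfrak p_1$-convex. He reached the same conclusion for $\lambda>0$ under the extra assumption that $\bar\U\in\Alex(\kappa_0)$ for some $\kappa_0$. He asked whether the first theorem holds for $\lambda\in(0,1)$, and whether the second holds for weakly convex spaces. Both questions are listed as open in \cite{Li19}, and we know of no later progress on them. Other recent work on incomplete spaces treats discrete singular sets \cite{GL20} and the size of convex neighborhoods \cite{LN26}.

We answer both questions. For the first, it turns out that no uniform $\lambda$ is needed. Define the \emph{visibility} of $x$ from $p$ by
$$\Theta(p,x)=\limsup_{r\to0^+}\ \inf\big\{\UPR(p;q,s):\ q,s\in B_{3r}(x),\ |qs|>r\big\}.$$

\begin{thmA}
Let $\kappa\in\R$ and $\U\in\Alex_{loc}(\kappa)$. Suppose that there are $\delta>0$ and an open set $\V\subset\bar\U$ containing $\U$, such that $\Theta(p,x)>0$ for all $p,x\in\V$ with $0<|px|<\delta$. Then $\bar\U\in\Alex(\kappa)$.
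\end{thmA}

Thus the probability has to be bounded below only along a sequence of scales, and both the bound and the sequence may depend arbitrarily on $(p,x)$. Neither local compactness nor finite dimension is assumed. If $\U$ is locally complete, one may take $\V=\U$. Weak $\mathfrak p_\lambda$-convexity gives $\Theta\ge\lambda$ everywhere, so we get the following statement, which contains both theorems of Li.

\begin{cor}\label{cor.main}
For every $\lambda>0$, the completion of a weakly $\mathfrak p_\lambda$-convex space $\U\in\Alex_{loc}(\kappa)$ belongs to $\Alex(\kappa)$.
\end{cor}

The second question has a negative answer.

\begin{thmB}
For any $\kappa_0<\kappa\le0$, there is a weakly convex surface $\U$ of constant curvature $\kappa$ whose completion is compact and belongs to $\Alex(\kappa_0)$, but not to $\Alex(\kappa)$.
\end{thmB}

The same construction shows that Corollary \ref{cor.main} is sharp: $\lambda$ cannot be allowed to tend to zero as the triangle degenerates, however slowly. Define the \emph{width} of a triple by
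$$\mathsf w(p,q,s)=|pq|+|qs|+|sp|-2\max\{|pq|,|qs|,|sp|\}.$$

\begin{thmC}
Let $\kappa\le0$, and let $\lambda\colon[0,\infty)\to[0,1)$ be continuous and nondecreasing with $\lambda(0)=0$. There is a weakly convex surface $\U$ of constant curvature $\kappa$ such that
$$\UPR(p;q,s)\ge\lambda(\mathsf w(p,q,s))\quad\text{for all }p,q,s\in\bar\U,$$
while $\bar\U$ is compact and has no lower curvature bound.
\end{thmC}

We do not construct such examples for $\kappa>0$.

Two ideas in the proof of Theorem A come from \cite{Li15}. Distance functions satisfy some concavity estimate along every geodesic in $\U$, and a positive proportion of visible points improves such an estimate. Our contribution is to localize the improvement, so that a failure of comparison produces a single pair $(p,x)$ with $\Theta(p,x)=0$. Section 1 contains the basic tool, a stopping time lemma that takes the place of Li's weighted Alexandrov's lemma. Section 2 gives the comparison at visible points. The pair $(p,x)$ is found in Section 3, and Theorem A is proved in Section 4. In Section 5 we show how to move the curvature of a surface off many geodesics while hardly changing the metric. Section 6 contains the proofs of Theorems B and C and two further examples, one of which disproves a conjecture from \cite{Li19}.

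\bigskip
\begin{center}{\bf Notation and conventions}\end{center}
\begin{itemize}
\item Geodesics are minimizing and nonconstant. We write $\geodii{pq}$ and $\geodic{pq}$ for $\geod{pq}$ with both ends, respectively with $p$, removed.
\item $|E|$ -- the Lebesgue measure of a subset of a line or a circle.
\item $\mathbb M^2_\kappa$ -- the model plane of curvature $\kappa$, and $r_\kappa=\min\{1,\frac1{10}\operatorname{diam}\mathbb M^2_\kappa\}$.
\item $\snk$ -- the solution of $y''+\kappa y=0$, $y(0)=0$, $y'(0)=1$. Also $\csk=\snk'$, $\ctk=\csk/\snk$ and $\mdk(t)=\int_0^t\snk$.
\item $\ang xpq$, $\tang xpq$ -- the angle and the comparison angle at $x$.
\item $\Lambda(a,h,\alpha)$ -- the third side of the triangle in $\mathbb M_\kappa^2$ with sides $a,h$ and included angle $\alpha$. For fixed $a\in(0,r_\kappa)$,
\begin{align}
\Lambda(a,h,\alpha)=a-h\cos\alpha+\tfrac12\ctk(a)\sin^2\alpha\cdot h^2+O(h^3).
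\label{taylor}
\end{align}
\end{itemize}

\section{A stopping time lemma}

For a compact interval $I$ with midpoint $m$, consider the probability density
$$T_I(t)=\frac4{|I|^2}\max\Big\{\frac{|I|}2-|t-m|,\,0\Big\}.$$
The \emph{children} of $I$ are its left half $I^-$, its right half $I^+$, and the interval $I^\circ$ of length $|I|/2$ centered at $m$. Checking the values at the quarter points gives
\begin{align}
T_I=\tfrac14T_{I^-}+\tfrac12T_{I^\circ}+\tfrac14T_{I^+}.
\label{refine}
\end{align}
For a finite signed measure $\nu$, we denote by $\nu'$ the density of its absolutely continuous part.

\begin{lem}\label{stop}
Let $\nu$ be a finite signed measure on $I$, and put $D(I')=\int T_{I'}\,d\nu$ for $I'\subset I$. Let $b<D(I)\le M$. Suppose that $D(I_n)\le M$ for every sequence $I=I_0,I_1,\dots,I_n$ of successive children with $D(I_i)>b$ for all $i\le n$. Then
$$\left(\frac{|\{\nu'<b\}|}{|I|}\right)^2\le\frac{M-D(I)}{M-b}.$$
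\end{lem}

\begin{proof}
Starting from $I_0=I$, choose $I_{n+1}$ at random among the children of $I_n$, with the probabilities in (\ref{refine}). Then $D(I_n)$ is a martingale. The intervals shrink to a point $\xi$, whose distribution has density $T_I$ because $\mathbb E\,T_{I_n}=T_I$ for all $n$.

Let $\tau$ be the first $n$ with $D(I_n)\le b$. By optional stopping and the assumption,
$$D(I)=\mathbb E\,D(I_{\min\{n,\tau\}})\le M-(M-b)\,\mathbb P(\tau\le n).$$
Hence $\mathbb P(\tau<\infty)\le(M-D(I))/(M-b)$.

For almost every $t$, the total variation of $\nu-\nu'(t)\mathcal H^1$ on $[t-r,t+r]$ is $o(r)$. Since $T_{I_n}\le2/|I_n|$, we have $D(I_n)\to\nu'(\xi)$ almost surely. Therefore
$$\int_{\{\nu'<b\}}T_I\,dt=\mathbb P(\nu'(\xi)<b)\le\mathbb P(\tau<\infty).$$
Finally, $\int_ET_I\,dt\ge(|E|/|I|)^2$ for every measurable $E\subset I$, the extreme case being two equal intervals at the ends of $I$.
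\end{proof}

\section{Comparisons at visible points}

In Sections 2--4, let $\U\in\Alex_{loc}(\kappa)$ and $X=\bar\U$. Let $Y=X^\omega$ be an ultrapower of $X$. It is a complete geodesic space containing $X$; see \cite{AKP}.

By a \emph{$\kappa$-domain} in $X$ or $Y$ we mean an open set of diameter at most $r_\kappa$ in which (\ref{quad}) holds. A \emph{$\kappa$-point} is a point of a $\kappa$-domain, and a \emph{$\kappa$-geodesic} is a geodesic consisting of $\kappa$-points. By continuity of comparison angles, every point of $\U$ is a $\kappa$-point of $X$. For the same reason, if a ball in $X$ is a $\kappa$-domain, then so is the ball in $Y$ with the same center and radius.

A hinge $H$ with sides $\geod{xp}$ and $\geod{xq}$ is called \emph{good} if $\ang xpq\ge\tang xpq$, or equivalently if
$$|pq|\le\Lambda(H):=\Lambda\big(|xp|,|xq|,\ang xpq\big).$$
We use three standard consequences of (\ref{quad}), see \cite{BGP,AKP}. A hinge contained in a $\kappa$-domain is good. Adjacent angles at a $\kappa$-point add up to $\pi$. Geodesics do not branch at $\kappa$-points.

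The goal of this section is Corollary \ref{visible}, an infinitesimal form of the thin triangle comparison of Petrunin \cite{Pet16}; see also \cite[Section 2]{Li15}. We give a full proof because $\U$ need not be geodesic.

For a point $p$ and a unit speed geodesic $\gamma\colon[0,L]\to Y$, put
$$u(t)=|p\gamma(t)|,\qquad f=\mdk\circ u,\qquad \nu_{p,\gamma}=f''+\kappa f-1,$$
the last being a distribution on $(0,L)$.

\begin{lem}\label{semi}
Let $\gamma$ be a $\kappa$-geodesic in $Y$ with $0<u<r_\kappa$. Choose $0<\rho\le\min u$ so that all the balls $B_{2\rho}(\gamma(t))$ are $\kappa$-domains.
\begin{enumerate}
\item $\nu_{p,\gamma}$ is a finite signed measure, and $\nu_{p,\gamma}\le C\,dt$ with $C=C(\kappa,\rho)$. In particular, its singular part is nonpositive.
\item For almost every $t$ the following holds. Suppose that some geodesic $\geod{\gamma(t)p}$ contains points $w$ arbitrarily close or equal to $p$, such that the hinge formed by $\geod{\gamma(t)w}$ and $\gamma|_{[t,t+h]}$ is good for all small $h>0$. Then $\nu'_{p,\gamma}(t)\le0$.
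\item If $\nu_{p,\gamma}\le0$, then every hinge formed by $\gamma$ and a geodesic from one of its ends to $p$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a geodesic $\geod{\gamma(t)p}$, and let $\alpha$ be its angle with the forward direction of $\gamma$. Let $v$ be its point at distance $\rho$ from $\gamma(t)$. We have $u(t+h)\le|pv|+|v\gamma(t+h)|$. So the local comparison and (\ref{taylor}) give, for both signs of $h$,
\begin{align}
u(t+h)\le u(t)-h\cos\alpha+\tfrac12\ctk(\rho)h^2+O(|h|^3).
\label{barrier}
\end{align}
Thus $u''\le\ctk(\rho)$. As $u$ is Lipschitz, $u''$ is a finite measure, and (1) follows from
\begin{align}
\nu_{p,\gamma}=\snk(u)\,u''-\csk(u)\,(1-u'^2)\,dt.
\label{chain}
\end{align}

For almost every $t$, the semiconcave function $u$ has a second order Taylor expansion at $t$, in which the second derivative $u''(t)$ is the density of the measure $u''$. For such $t$, (\ref{barrier}) gives $u'(t)=-\cos\alpha$. Using $w$ in place of $v$, we get
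$$u''(t)\le\ctk(|w\gamma(t)|)\,(1-u'(t)^2).$$
Letting $w\to p$ and applying (\ref{chain}) proves (2).

For (3), take $t=0$ in (\ref{barrier}). The function $\tilde f(t)=\mdk(\Lambda(u(0),t,\alpha))$ satisfies $\tilde f''+\kappa\tilde f=1$, $\tilde f(0)=f(0)$ and $\tilde f'(0)\ge f'(0^+)$. Since $L<2r_\kappa$,
$$f(L)-\tilde f(L)=\big(f'(0^+)-\tilde f'(0)\big)\snk(L)+\int_0^L\snk(L-t)\,d\nu_{p,\gamma}(t)\le0.$$
The other end is symmetric.
\end{proof}

The \emph{length} and the \emph{ellipse} of a hinge $H$ with sides $\geod{xp}$, $\geod{xq}$ are
$$\ell(H)=|px|+|xq|,\qquad E(H)=\{y\in Y:|py|+|yq|\le\ell(H)\}.$$
The next proof is the hinge-shortening argument from the proof of the globalization theorem in \cite{LS13,AKP}, arranged so that it never leaves the ellipse.

\begin{lem}\label{ellipse}
If $\ell(H)<r_\kappa$ and $E(H)$ consists of $\kappa$-points, then $H$ is good.
\end{lem}

\begin{proof}
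We claim that if such an $H$ is bad, then there is a bad hinge $H'$ with $E(H')\subset E(H)$ and $\ell(H')\le\frac34\ell(H)$. This suffices. Indeed, $E(H)$ is closed, contains $H$, and has diameter at most $\ell(H)$. So iterating the claim gives bad hinges that shrink to a $\kappa$-point, which is impossible.

Suppose that the claim fails, and put $\ell=\ell(H)$. Starting with $H_0=H$, we construct hinges $H_n$ with vertices $x_n$ and ends $p,q$, such that $\ell(H_n)$ and $\Lambda(H_n)$ are nonincreasing. In particular, they are all bad.

Given $H_n$, we have $E(H_n)\subset E(H)$, hence $\ell(H_n)>\frac34\ell$. Name the ends so that $|x_np|\le|x_nq|$. Since $H_n$ is bad, $p\notin\geod{x_nq}$. Take $x_{n+1}\in\geodii{x_nq}$ with $|x_nx_{n+1}|=\ell/4$. Let $H_{n+1}$ consist of $\geod{x_{n+1}q}\subset\geod{x_nq}$ and any geodesic $\geod{x_{n+1}p}$. Then $\ell(H_{n+1})\le\ell(H_n)$.

Let $z,z'$ lie on $\geod{x_nx_{n+1}}$ in this order. A hinge with vertex $z$ and ends $p,z'$ has length at most $|px_n|+|x_nz'|\le\frac34\ell$. Each point $y$ of its ellipse satisfies
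$$|py|+|yq|\le|py|+|yz'|+|z'q|\le\ell(H_n)\le\ell.$$
So all these hinges are good. Lemma \ref{semi} gives $\nu_{p,\geod{x_nx_{n+1}}}\le0$, and then
$$\ang{x_n}p{x_{n+1}}\ge\tang{x_n}p{x_{n+1}},\qquad
\ang{x_{n+1}}pq=\pi-\ang{x_{n+1}}p{x_n}\le\pi-\tang{x_{n+1}}p{x_n}.$$
Draw the model triangle $\tilde p\tilde x_n\tilde x_{n+1}$, and extend $\geod{\tilde x_n\tilde x_{n+1}}$ to a point $\tilde q$ with $|\tilde x_n\tilde q|=|x_nq|$. Put $e_n=|\tilde p\tilde q|$. The two inequalities say that $\Lambda(H_n)\ge e_n\ge\Lambda(H_{n+1})$. This completes the construction.

Now $|px_n|+|x_nx_{n+1}|-|px_{n+1}|=\ell(H_n)-\ell(H_{n+1})\to0$, while $|x_nx_{n+1}|=\ell/4$. So in any limit of the model configurations, the points $\tilde p,\tilde x_n,\tilde x_{n+1},\tilde q$ lie on a geodesic in this order. Hence $\ell(H_n)-e_n\to0$. This contradicts $\ell(H_n)\ge|pq|>\Lambda(H)\ge e_n$.
\end{proof}

The following ultrapower argument is from \cite{Pet16}, where it is credited to Lytchak.

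\begin{lem}\label{stable}
Let $\geod{ab}\subset X$ be a $\kappa$-geodesic, $q\in\geodii{ab}$ and $s\in\geodic{qb}$. For any $\epsilon>0$ there is $\eta>0$ such that every $y\in Y$ with $|qy|+|ys|<|qs|+\eta$ is at distance at most $\epsilon$ from the subsegment $\geod{qs}$. Consequently, geodesics whose ends converge to $q$ and $s$ converge uniformly to $\geod{qs}$.
\end{lem}

\begin{proof}
It is enough to treat $y\in X$, since the statement passes to ultralimits. If it fails, an ultralimit of counterexamples is a point $y\in Y\setminus\geod{qs}$ with $|qy|+|ys|=|qs|$. Then $\geod{aq}\cup\geod{qy}\cup\geod{ys}$ is a geodesic that branches from $\geod{ab}$ at a $\kappa$-point, a contradiction. The last assertion follows because a point of $\geod{qs}$ is determined by its distance from $q$.
\end{proof}

\begin{cor}\label{visible}
Let $\gamma\subset X$ be a $\kappa$-geodesic and $p\in X$, with $0<|p\gamma(t)|<r_\kappa$ for all $t$. Then $\nu'_{p,\gamma}(t)\le0$ for almost every $t$ such that $\gamma(t)$ is visible from $p$.
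\end{cor}

\begin{proof}
Let $\geod{p\gamma(t)}\subset\U$ and $w\in\geodii{p\gamma(t)}$. Let $H$ be the hinge formed by $\geod{\gamma(t)w}$ and $\gamma|_{[t,t+h]}$. Every $y\in E(H)$ satisfies $|wy|+|y\gamma(t)|\le|w\gamma(t)|+2h$. For small $h$, Lemma \ref{stable} shows that $E(H)$ consists of $\kappa$-points. So $H$ is good by Lemma \ref{ellipse}, and Lemma \ref{semi}(2) applies.
\end{proof}

\section{Pairs with zero visibility}

\begin{lem}\label{blind}
Let $\V\subset X$ be an open set of $\kappa$-points and $0<\delta\le r_\kappa$. Let $p_0\in\V$, and let $\bar\gamma\subset\V$ be a geodesic with $0<|p_0\bar\gamma(t)|<\delta$ for all $t$. If $\nu_{p_0,\bar\gamma}\le0$ fails, then there are $p,x\in\V$ with $0<|px|<\delta$ and $\Theta(p,x)=0$.
\end{lem}

\begin{proof}
\emph{Step 1. Localization.} By Lemma \ref{semi}(1), the measure $\nu_{p_0,\bar\gamma}$ has a Lebesgue point $t_0$ with positive density. Put $z=\bar\gamma(t_0)$. Choose $\rho>0$ so that $B_{3\rho}(z)$ is a $\kappa$-domain contained in $\V$, $B_\rho(p_0)\subset\V$, and $3\rho<|p_0z|<\delta-2\rho$.

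Let $\mathcal G$ be the space of geodesics in $B_\rho(z)\subset X$. Distances between geodesics are the uniform distances between their constant speed parametrizations on $[0,1]$. For $p\in B_\rho(p_0)$ and $\gamma\in\mathcal G$ of length $L$, put
$$D(p,\gamma)=\int T_{[0,L]}\,d\nu_{p,\gamma}
=\frac{4\big(f(0)-2f(L/2)+f(L)\big)}{L^2}+\int T_{[0,L]}\,(\kappa f-1)\,dt.$$
The second expression shows that $D$ is continuous. By Lemma \ref{semi}(1), $D\le C(\kappa,\rho)$. Choose a subsegment $\gamma_0\ni z$ of $\bar\gamma$, of length less than $\rho/2$, with $D(p_0,\gamma_0)>0$.

The children of a geodesic are its restrictions to the children of its parameter interval. A \emph{chain} is a sequence $\gamma_0,\gamma_1,\dots$ of geodesics in $X$, starting with the chosen $\gamma_0$, in which $\gamma_{i+1}$ is at distance less than $L_i/100$ from a child of $\gamma_i$. Here $L_i$ is the length of $\gamma_i$. In any chain,
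\begin{align}
0.48L_i<L_{i+1}<0.52L_i,\qquad \gamma_m\subset B_{L_i/48}(\gamma_i)\quad\text{for }m\ge i.
\label{chains}
\end{align}
In particular, all its terms belong to $\mathcal G$.

\emph{Step 2. Induction.} We construct one infinite chain, integers $0=n_0<n_1<\cdots$, numbers $0<b_0<b_1<\cdots$ and nested open balls $P_j\subset B_\rho(p_0)$, such that
\begin{align}
D(p,\gamma_{n_j})>b_j\quad\text{for all }p\in P_j.
\label{ind}
\end{align}
Start with $b_0=\frac12D(p_0,\gamma_0)$ and a small ball $P_0$ about $p_0$.

Suppose that $\gamma_0,\dots,\gamma_{n_j}$, $b_j$ and $P_j$ are given. Let $\mathcal F_j$ be the set of pairs $(p,\gamma)\in P_j\times\mathcal G$ with the following property: the given chain can be extended by one or more terms, the last of which is $\gamma$, so that every new term satisfies $D(p,\cdot)>b_j$. The set $\mathcal F_j$ is open, since it is defined by strict inequalities. It is nonempty by (\ref{ind}) and (\ref{refine}). Put
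$$M_j=\sup_{\mathcal F_j}D\in(b_j,\infty).$$
If $(p,\gamma)\in\mathcal F_j$ and $\gamma'$ is a child of $\gamma$ with $D(p,\gamma')>b_j$, then $(p,\gamma')\in\mathcal F_j$. So Lemma \ref{stop} applies to $\nu_{p,\gamma}$ with $b=b_j$ and $M=M_j$. Since $b_j>0$, Corollary \ref{visible} gives
\begin{align}
\PR(p\prec\gamma)^2\le\frac{M_j-D(p,\gamma)}{M_j-b_j}\quad\text{for all }(p,\gamma)\in\mathcal F_j.
\label{key}
\end{align}

Set $b_{j+1}=M_j-4^{-j-1}(M_j-b_j)$. Pick $(p_{j+1},\gamma)\in\mathcal F_j$ with $D(p_{j+1},\gamma)>b_{j+1}$, and let $\gamma_{n_j+1},\dots,\gamma_{n_{j+1}}=\gamma$ be a corresponding extension. Let $P_{j+1}$ be a ball about $p_{j+1}$ of radius less than $2^{-j}$, with closure in $P_j$. Take it so small that (\ref{ind}) holds for $j+1$ and
\begin{align}
D(p,\gamma_i)>b_j\quad\text{for all }p\in P_{j+1},\ n_j<i\le n_{j+1}.
\label{between}
\end{align}
This completes the induction. By (\ref{between}), $\mathcal F_{j+1}\subset\mathcal F_j\cap\{D>b_{j+1}\}$. Hence (\ref{key}) yields
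\begin{align}
\PR(p\prec\gamma)\le2^{-j}\quad\text{for all }(p,\gamma)\in\mathcal F_j,\ j\ge1.
\label{small}
\end{align}

\emph{Step 3. The limit pair.} Since $X$ is complete, the balls $P_j$ have a common point $p$, and the geodesics $\gamma_i$ shrink to a point $x\in B_\rho(z)$. Thus $p,x\in\V$ and $0<|px|<\delta$.

Given a small $r>0$, let $i$ be the largest index with $L_i>r$. By (\ref{chains}), $L_i<r/0.48$ and $\gamma_i\subset B_{3r}(x)$. Define $j$ by $n_j<i\le n_{j+1}$. By (\ref{between}), $(p,\gamma_i)\in\mathcal F_j$. Shorten $\gamma_i$ slightly at both ends to get $\geod{qs}$ with $|qs|>r$ and $(p,\geod{qs})\in\mathcal F_j$.

By Lemma \ref{stable} and the openness of $\mathcal F_j$, every pair $(p',\geod{q's'})$ with $(p',q',s')$ close enough to $(p,q,s)$ belongs to $\mathcal F_j$. So $\UPR(p;q,s)\le2^{-j}$ by (\ref{small}). Since $j\to\infty$ as $r\to0$, we get $\Theta(p,x)=0$.
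\end{proof}

\section{Quadruple comparison in the completion}

Let the assumptions of Theorem A hold. We may replace $\V$ by the set of its $\kappa$-points and assume $\delta\le r_\kappa$. Fix $o\in X$ and put $R=\delta/100$. In this section balls are taken in $Y$. Call a geodesic $\gamma\subset B_{20R}(o)$ \emph{special} if $\nu_{p,\gamma}\le0$ for every $p\in B_{20R}(o)$. Subsegments of special geodesics are special.

\begin{lem}\label{special}
Any two distinct points of $B_{5R}(o)$ are joined by a special geodesic.
\end{lem}

\begin{proof}
If $\Theta(a,b)>0$, then there are mutually visible pairs arbitrarily close to $(a,b)$. Since $\U$ is dense in $X$, the two given points are therefore the ends of an ultralimit $\gamma$ of geodesics $\gamma_n\subset\U$. Write $p\in B_{20R}(o)$ as an ultralimit of points $p_n\in\U$. We may assume that $p_n$ and $\gamma_n$ lie in $B_{20R}(o)$.

If $p_n\notin\gamma_n$, then $\nu_{p_n,\gamma_n}\le0$ by Lemma \ref{blind}. If $p_n\in\gamma_n$, then $\nu_{p_n,\gamma_n}=0$ by direct computation. The functions $\mdk(|p_n\gamma_n(t)|)$ are uniformly Lipschitz, so they converge uniformly along $\omega$. Hence $\nu_{p,\gamma}\le0$.
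\end{proof}

\begin{proof}[{\bf Proof of Theorem A}]
We run the usual argument of \cite{BGP} with special geodesics only. The inequality $\nu_{p,\gamma}\le0$ implies that the distance from $p$ to a point of $\gamma$ is at least the corresponding distance in the model triangle. It follows that, for a hinge with special sides, the comparison angle does not decrease when the sides are shortened. So the angle exists and the hinge is good. By Alexandrov's lemma, it also follows that two adjacent angles formed by special geodesics add up to at most $\pi$.

Let $(p;x_1,x_2,x_3)$ be a quadruple in $B_R(o)$ with $x_i\ne p$. Choose a special geodesic $\geod{px_1}$, a point $z\in\geodii{px_1}$ close to $p$, and special geodesics $\geod{zx_2}$, $\geod{zx_3}$. By the triangle inequality for angles,
\begin{align*}
&\tang z{x_1}{x_2}+\tang z{x_2}{x_3}+\tang z{x_3}{x_1}\\
&\qquad\le\big(\ang z{x_1}{x_2}+\ang z{x_2}p\big)+\big(\ang zp{x_3}+\ang z{x_3}{x_1}\big)\le2\pi.
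\end{align*}
Letting $z\to p$ gives (\ref{quad}). Since $o$ was arbitrary, $X\in\Alex_{loc}(\kappa)$. By the globalization theorem \cite{BGP,AKP}, every complete length space in $\Alex_{loc}(\kappa)$ belongs to $\Alex(\kappa)$.
\end{proof}

\section{Moving curvature off geodesics}

From now on $\kappa\le0$. Call a smooth complete Riemannian metric $g$ on $\R^2$ \emph{admissible} if its curvature satisfies $K\le\kappa$ and $\kappa-K$ has nonempty compact support. We denote this support by $S(g)$ and put $A(g)=\max(\kappa-K)$. Two metrics are \emph{$\epsilon$-close} if the identity is $e^\epsilon$-bi-Lipschitz between them. Fix a point $o\in\R^2$.

An admissible metric has global polar coordinates $g=dt^2+J^2d\theta^2$ about any point. If $A(g)\le A$, then $\snk(t)\le J\le\sn_{\kappa-A}(t)$ by Rauch comparison. Put
$$c(A)=\inf_{0<t\le5}\frac{\snk(t)}{\sn_{\kappa-A}(t)}.$$
This function is positive and nonincreasing, and $c(A)\to1$ as $A\to0$.

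The next lemma uses a fast oscillation, in the spirit of the Nash--Kuiper corrugations.

\begin{lem}\label{comb}
Let $g$ be admissible, $p\notin S(g)$ and $S(g)\subset B_5(p)$. For any $\sigma\in(0,1)$ and $\epsilon>0$, there are an admissible metric $g'$ and a closed set $\Gamma$ of $g'$-directions at $p$, such that
\begin{enumerate}
\item $g'$ is $\epsilon$-close to $g$, and $S(g')\subset B_\epsilon(S(g))$;
\item the $g'$-rays from $p$ with directions in $\Gamma$ miss $S(g')$;
\item $|\Gamma\cap I|\ge\sigma|I|-\epsilon$ for every arc $I$ of directions;
\item $\big(1+\sigma c(A(g))\big)A(g)\le A(g')\le(1-\sigma)^{-2}A(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth $2\pi$-periodic function $\phi$ with mean value $1$, such that $0\le\phi\le(1-\sigma)^{-2}$ and $\phi=0$ near $[0,2\pi\sigma]$. Note that $\max\phi\ge(1-\sigma)^{-1}$. Use polar coordinates about $p$, and put $\beta=\snk(t)/J\in(0,1]$. For a large integer $N$, define
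$$\hat J=\snk(t)+\phi(N\theta)\big(J-\snk(t)\big),\qquad\hat g=dt^2+\hat J^2d\theta^2.$$
Near $p$ we have $J=\snk(t)$, so $\hat g$ is smooth. Since $\kappa-K=(J_{tt}+\kappa J)/J$, the curvature of $\hat g$ is given by
\begin{align}
\kappa-\hat K=\frac{\phi}{\beta+(1-\beta)\phi}\,(\kappa-K),\qquad\phi=\phi(N\theta).
\label{curv}
\end{align}
Thus $\hat K\le\kappa$ and $S(\hat g)\subset S(g)$. For large $N$, (2) and (3) hold for $\hat g$ with
$$\Gamma=\{\theta:N\theta\in[0,2\pi\sigma]\bmod2\pi\}.$$
The factor in (\ref{curv}) is at most $\max\{1,\phi\}$. At points of $S(g)$ where $\phi$ is maximal, it is at least
$$\frac1{1-\sigma\beta}\ge\frac1{1-\sigma c(A(g))}>1+\sigma c(A(g)).$$
There are such points within $O(1/N)$ of a maximum point of $\kappa-K$. So (4) holds for $\hat g$ when $N$ is large.

It remains to move $\hat g$ close to $g$ by a diffeomorphism. We first observe that
$$\frac1\beta,\qquad\frac{J_\theta}J,\qquad\beta_\theta=-\beta\frac{J_\theta}J,\qquad J\beta_t=\frac{\csk(t)J-\snk(t)J_t}J$$
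are bounded on the whole plane. Near $p$ they are constant. For $t\ge5$ we have $J=a(\theta)\csk(t-5)+b(\theta)\snk(t-5)$ with smooth positive $a,b$, which bounds the first three. In that range the numerator of the fourth is independent of $t$, and $J\ge a$.

Let $\Phi$ be a periodic primitive of $\phi-1$, and set
$$F(t,\theta)=(t,\vartheta),\qquad\vartheta=\theta+\frac1N\Phi(N\theta)\big(1-\beta(t,\theta)\big).$$
Then $F$ is the identity near $p$. Uniformly on the plane,
$$\vartheta_\theta=\frac{\hat J}J+O(1/N),\qquad J\vartheta_t=O(1/N),\qquad\frac{J(t,\vartheta)}{J(t,\theta)}=1+O(1/N).$$
Since $\hat J/J\ge\inf\beta>0$, for large $N$ the map $F$ is a diffeomorphism of each circle $t=\mathrm{const}$, and of the plane. Moreover,
$$F^*g=dt^2+\Big(\big(1+O(1/N)\big)\hat J\,d\theta+O(1/N)\,dt\Big)^2.$$
So $g'=F_*\hat g$ is $O(1/N)$-close to $g$. Also $S(g')\subset F(S(g))$, and $F$ moves the points of $S(g)$ by $O(1/N)$. This proves (1), while (2)--(4) are inherited from $\hat g$.
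\end{proof}

We will use the following consequence of the Arzel\`a--Ascoli theorem and the uniqueness of geodesics for an admissible metric $h$.
\begin{itemize}
\item[($*$)] If a length metric is close enough to $h$, then its geodesics with ends in a given compact set are uniformly as close as we wish to the $h$-geodesics with the same ends. Here all geodesics have constant speed on $[0,1]$.
\end{itemize}

The next lemma is needed only for Theorem C. Note that it assumes no bound on $A(g)$.

\begin{lem}\label{fraction}
Let $h$ be admissible with $A(h)\le A$, and let $\sigma\in(0,1)$ and $w>0$. There is $\eta=\eta(h,A,\sigma,w)>0$ with the following property. Let $g$ be admissible and $\eta$-close to $h$. Let $p,q,s$ lie in the $h$-ball $B_2(o)$ and have $g$-width at least $w$. Let $\Gamma$ be a closed set of $g$-directions at $p$ whose rays miss $S(g)$, with $|\Gamma\cap I|\ge\sigma|I|-\eta$ for every arc $I$. Then these rays cover at least the fraction $\sigma^2c(A)$ of the $g$-geodesic $\geod{qs}$.
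\end{lem}

\begin{proof}
Suppose that there are counterexamples $(g_i,p_i,q_i,s_i,\Gamma_i)$ with $\eta_i\to0$. After passing to a subsequence, the triples converge to a triple that does not lie on an $h$-geodesic. By ($*$), the geodesics $\gamma_i=\geod{q_is_i}$, parametrized on $[0,1]$, converge to an $h$-geodesic $\gamma$.

The angles of converging $g_i$-hinges converge to the angle of the limit $h$-hinge. Indeed, in nonpositive curvature an angle is the infimum of Euclidean comparison angles, so it is upper semicontinuous. Extend one side beyond the vertex. The extensions converge, because $h$-geodesics do not branch. Upper semicontinuity for the adjacent angle then gives lower semicontinuity.

Let $(t_i(\tau),\theta_i(\tau))$ be the polar coordinates of $\gamma_i(\tau)$ about $p_i$, with $\theta_i(0)=0$ and $\theta_i$ increasing. Let $\alpha_i(\tau)$ be the angle between $\gamma_i$ and the radial direction, and let $L_i$ be the length of $\gamma_i$. By the previous paragraph, $\theta_i$ and
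$$k_i=L_i\sin\alpha_i/\snk(t_i)$$
converge uniformly to the corresponding functions $\theta$ and $k$ for $\gamma$. The function $k$ is continuous and positive.

We have $\theta_i'=L_i\sin\alpha_i/J_i$. On the set $Z_i=\theta_i^{-1}(\Gamma_i)$ we have $J_i=\snk(t_i)$, so $\theta_i'=k_i$ there. For the limit, $\theta'\ge c(A)k$ everywhere. For any interval $I\subset[0,1]$,
$$|Z_i\cap I|\cdot\max_Ik_i\ge|\Gamma_i\cap\theta_i(I)|\ge\sigma|\theta_i(I)|-\eta_i,$$
and therefore
$$\liminf_{i\to\infty}|Z_i\cap I|\ge\sigma c(A)\,|I|\,\frac{\min_Ik}{\max_Ik}.$$
Summing over finer and finer partitions gives $\liminf|Z_i|\ge\sigma c(A)>\sigma^2c(A)$, a contradiction.
\end{proof}

\section{Examples}

We first describe the construction common to Theorems B and C. Its data are $A_0>0$ and a sequence $\sigma_k\in(0,1)$, $k\ge0$. Put $A_{k+1}=(1-\sigma_k)^{-2}A_k$.

Let $g_0$ be an admissible metric, rotationally symmetric about $o$, with $A(g_0)=A_0$ and $S(g_0)\subset B_{1/4}(o)$. Let $B$ be the open $g_0$-ball $B_2(o)$. Let $(z_k)$ be a sequence that takes each value in a countable dense subset of $B$ infinitely often.

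Given $g_k$, write $S_k=S(g_k)$. Choose $p_k\in B\setminus S_k$ whose $g_0$-distance to $z_k$ is within $2^{-k}$ of the infimum. Apply Lemma \ref{comb} to $g_k$, $p_k$, $\sigma_k$ and a small $\epsilon_k$, to get $g_{k+1}$ and $\Gamma_k$. Then $A(g_{k+1})\le A_{k+1}$. Let $G_k$ be the union of the $g_{k+1}$-segments of length $5$ from $p_k$ with directions in $\Gamma_k$. It is compact and misses $S_{k+1}$. We take
\begin{align}
\epsilon_k<\frac{2^{-k}\sigma_k}{\sn_{\kappa-A_{k+1}}(5)}\qquad\text{and}\qquad\epsilon_k<2^{-k-1}\min_{m\le k}\eta_m,
\label{eps}
\end{align}
where $\eta_m\in(0,\frac1{100})$ is fixed as soon as $g_m$ has been constructed.

By (\ref{eps}), the distance functions of $g_k$ converge to a proper geodesic metric $d$. This metric and all $g_j$ with $j\ge m$ are $\eta_m$-close to $g_m$, and $S_j$ lies in the $2\eta_m$-neighborhood of $S_m$. In particular, all $S_j$ lie in $B_{1/3}(o)$ for each of these metrics, so Lemma \ref{comb} does apply at each step. We choose $\eta_m$ so small that the following hold.
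\begin{enumerate}
\item[(a)] Near a point where $g_m$ has curvature $\kappa-A(g_m)$, fix a quadruple in $B_{1/2}(o)$ that violates, for $g_m$, the comparison (\ref{quad}) with constant $\kappa-A(g_m)/2$. It also violates this comparison for $d$.
\item[(b)] If $m=k+1$, let $4\rho_k$ be the distance from $G_k$ to $S_m$. Then $2\eta_m<\rho_k$, and each $d$-geodesic with ends in $\bar B$ is at uniform distance less than $\rho_k$ from the $g_m$-geodesic with the same ends. Here distances are measured with $g_m$, and we use ($*$).
\end{enumerate}

Let $\mathcal O$ be the open set of points having a neighborhood that misses $S_j$ for all large $j$. About such a point, the $g_j$-balls of a fixed small radius are isometric to balls in $\mathbb M^2_\kappa$ for all large $j$. Hence so is the $d$-ball. With balls taken in $(\R^2,d)$, put
$$X=\bar B_1(o),\qquad\U=\mathcal O\cap B_1(o).$$
As a limit of $\mathrm{CAT}(0)$ metrics, $d$ is $\mathrm{CAT}(0)$. So $B_1(o)$ and $X$ are convex.

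\begin{lem}\label{limit}
The set $\U$, with the restriction of $d$, is a weakly convex length space, locally isometric to $\mathbb M_\kappa^2$, and $\bar\U=X$. If $p_k,y\in B_1(o)$ and the $g_{k+1}$-distance from $y$ to $G_k$ is less than $\rho_k$, then $y$ is visible from $p_k$.
\end{lem}

\begin{proof}
We begin with the last assertion. By convexity of the distance in nonpositive curvature, the $g_{k+1}$-geodesic $\geod{p_ky}$ lies in the $\rho_k$-neighborhood of $G_k$. By (b), the $d$-geodesic lies in the $2\rho_k$-neighborhood of $G_k$, which misses every $S_j$ with $j>k$. So it lies in $\U$.

By Lemma \ref{comb}(3), every direction at $p_k$ is within $\epsilon_k/\sigma_k$ of $\Gamma_k$. By (\ref{eps}), every point of $B$ is then within $g_{k+1}$-distance $2^{-k}$ of $G_k$. Since $G_k$ misses $S_{k+1}$, we have $p_k\to z$ along the indices for which $z_k$ equals a given value $z$. Hence every point of $B$ is the limit of a subsequence of $(p_k)$.

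Given $p,q\in B_1(o)$, choose a subsequence $p_k\to p$ and points $q_k\in G_k$ with $q_k\to q$. Then $\geod{p_kq_k}\subset\U$ for large $k$. Thus $\U$ is weakly convex and dense in $X$. If $p,q\in\U$, the short geodesics from $p$ to $p_k$ and from $q_k$ to $q$ also lie in the open set $\U$. So $d$ restricts to a length metric on $\U$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem B}]
Take $\sigma_k=2^{-k-2}$ and $A_0=(\kappa-\kappa_0)/4$. Since $\prod(1-\sigma_k)\ge\frac12$, we have $A_k\le\kappa-\kappa_0$. So every $g_k$ has curvature at least $\kappa_0$. Hence the limit $(\R^2,d)$ and its convex subset $X$ belong to $\Alex(\kappa_0)$. By (a) with $m=0$, $X\notin\Alex(\kappa)$. Lemma \ref{limit} gives the rest.
\end{proof}

For $\kappa=0$, the products $\U\times\R^{n-2}$ give (noncompact) examples in every dimension $n\ge3$.

\begin{proof}[{\bf Proof of Theorem C}]
Choose $\sigma\in(0,1)$ and $A_0>0$ with $\sigma^2c(A_0)\ge\lambda(2)$, and take $\sigma_k=\sigma$ for all $k$. Choose $2=w_0>w_1>\cdots$ tending to $0$, with $\lambda(w_m)\le\sigma^2c(A_m)$. In addition to (a) and (b), require that $\eta_m\le\eta(g_m,A_m,\sigma,w_{m+1})$, the constant of Lemma \ref{fraction}.

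The lower bound in Lemma \ref{comb}(4) forces $A(g_m)\to\infty$. So $X$ has no lower curvature bound, by (a).

Let $p,q,s\in X$. If their width is $0$, there is nothing to prove. Otherwise $w_{m+1}<\mathsf w(p,q,s)\le w_m$ for some $m$. Take $q',s'\in\U$ close to $q,s$, and a large $k\ge m$ with $p_k\in B_1(o)$ close to $p$. Then the $g_{k+1}$-width of $(p_k,q',s')$ exceeds $w_{m+1}$. By Lemma \ref{fraction} with $h=g_m$ and $g=g_{k+1}$, at least the fraction $\sigma^2c(A_m)$ of the $g_{k+1}$-geodesic $\geod{q's'}$ lies in $G_k$. By (b) and Lemma \ref{limit}, the points of the $d$-geodesic $\geod{q's'}$ with the same parameters are visible from $p_k$. Therefore
\[
\UPR(p;q,s)\ge\sigma^2c(A_m)\ge\lambda(w_m)\ge\lambda(\mathsf w(p,q,s)).\qedhere
\]
\end{proof}

\begin{example}
For each $\lambda\in(0,1)$ there is $\U\in\Alex_{loc}(0)$, not locally complete, which is weakly $\mathfrak p_\lambda$-convex but not weakly $\mathfrak p_{\lambda'}$-convex for any $\lambda'>\lambda$.

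Let $p_1,p_2,\dots$ be distinct and dense in the Euclidean plane. Let $C\subset\R/\pi\mathbb Z$ be closed and nowhere dense, of measure $\lambda\pi$. Let $F_j$ be the union of the lines through $p_j$ with directions in $C_j=\{\theta:j\theta\in C\}$, and put $\U=\bigcup F_j$. These lines are dense among all lines, so the Euclidean metric is a length metric on $\U$.

By Baire's theorem, a segment in $\U$ has a subsegment in some $F_j$, so it lies on one of the chosen lines. Thus, up to a countable set, the directions of the segments in $\U$ issuing from $p$ form the set $C_j$ if $p=p_j$, and the empty set otherwise. The sets $C_j$ equidistribute with density $\lambda$. Hence $\UPR(p;q,s)=\lambda$ for all noncollinear triples with $p\notin\{p_j\}$. By upper semicontinuity, $\UPR\ge\lambda$ everywhere.
\end{example}

\begin{example}
Conjecture 3.3 of \cite{Li19} proposes to replace convexity by a condition on tangent cones. It predicts that $X\in\Alex(\kappa)$ if $X$ is an $n$-dimensional local Alexandrov space of curvature at least $\kappa$ outside a closed $\mathcal H^{n-1}$-null set, and the tangent cone at every point is the cone over an $(n-1)$-dimensional space in $\Alex(1)$. The case of a discrete exceptional set is treated in \cite{GL20}. The general statement fails for a subharmonic metric of the kind studied by Reshetnyak \cite{Res}.

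Let $\mu$ be the natural probability measure on the middle-thirds Cantor set $C\subset\mathbb C$, and put $v(z)=\int\log|z-\zeta|\,d\mu(\zeta)$. This function is continuous, because $\mu$ gives mass $O(r^{\log2/\log3})$ to discs of radius $r$. Let $X$ be $\mathbb C$ with the metric $e^{2v}|dz|^2$. All its tangent cones are Euclidean planes, $\mathcal H^1(C)=0$, and $X\setminus C$ is flat since $v$ is harmonic there.

On the other hand, $e^{v(z)}/|z|\to1$ as $z\to\infty$. So $X$ is complete and the area of $B_R(0)$ is asymptotic to $2\pi R^2$. A two-dimensional space in $\Alex(0)$ has balls of area at most $\pi R^2$ \cite{BGP}. Hence $X\notin\Alex(0)$.
\end{example}

\end{document}
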